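\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareFontFamily{U}{cbgreek}{}
\DeclareFontShape{U}{cbgreek}{m}{n}{<-> grmn1000}{}
\newcommand{\Qoppa}{\text{\usefont{U}{cbgreek}{m}{n}\symbol{21}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
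\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Der}{\mathcal{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\db}{\mathrm{D_b}}
\newcommand{\kb}{\mathrm{K_b}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\gw}{\mathcal{GW}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\weq}{\xrightarrow{\sim}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Hermitian $K$-theory of exact categories with arbitrary weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
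We express the hermitian $K$-theory of every exact form category with weak equivalences and strong duality in terms of Poincar\'e $\infty$-categories, and compute the fibre of the map to the hermitian $K$-theory of its derived category. The fibre vanishes under a condition much weaker than the existence of a complicial structure, which extends the comparison theorem of Marlowe and Schlichting. It does not vanish in general: over any field, the comparison fails already for Witt groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
There are two general frameworks for hermitian $K$-theory when $2$ is not assumed invertible. Schlichting's \cite{Sch21}, \cite{Sch24} follows Quillen and Waldhausen. Its input is an exact category with a duality, a class $w$ of weak equivalences and a functor $Q$ of quadratic forms; we call this a \emph{form category}. Every form category $\E$ has a Grothendieck-Witt space $\gw(\E)$, which Schlichting deloops to a nonconnective spectrum when $\E$ has a strong symmetric cone. The framework of Calm\`es-Dotto-Harpaz-Hebestreit-Land-Moi-Nardin-Nikolaus-Steimle \cite{CDH23}, \cite{CDH25} assigns a spectrum $\GW(\C,\Qoppa)$ to a Poincar\'e $\infty$-category.

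Marlowe and Schlichting \cite[Th.\ 1]{MS24} prove that the two agree if $\E$ is \emph{complicial}, that is, tensored over bounded complexes of finitely generated free abelian groups. The Poincar\'e category is then the Dwyer-Kan localisation $L_w(\E)$. They deduce agreement also when $w$ consists of the isomorphisms, with the bounded derived category $\db(\E)$ in place of $L_w(\E)$.

Many form categories are of neither kind. Examples are vector bundles with the maps that are invertible off a divisor, and projective modules with the maps inverted by a ring homomorphism. For an arbitrary $\E$, let $\Der(\E)$ be the Verdier quotient of $\db(\E)$ by the cones of the weak equivalences. With the derived functor $\R Q$ it is the universal Poincar\'e category under $\E$, and it specialises to both targets above. One would like to know whether the comparison map
\[
\gamma:\gw(\E)\to\gw(\Der(\E),\R Q)
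\]
is always an equivalence and, if not, what $\gw(\E)$ is in the language of Poincar\'e categories. We answer both questions.

Let $\E_0$ be the exact form category of triples $(x,y,\beta)$ with $\beta:x\to\D y$ a weak equivalence in $\E$. Let $\LL\subset\T\subset\db(\E_0)$ be the kernels of the functors to $\db(\E)$ and to $\Der(\E)$ induced by $(x,y,\beta)\mapsto x$. Our first result (Theorem \ref{thm:general} and Corollary \ref{cor:error}) has no hypothesis on $\E$.

\begin{introthm}\label{A}
For every form category $\E$ there is a spectrum $\GW(\E)$, functorial in $\E$, with $\Omega^\infty\GW(\E)\simeq\gw(\E)$ and a fibre sequence
\[
K(\LL)\xrightarrow{\mathrm{hyp}}\GW(\db(\E_0))\to\GW(\E).
\]
The comparison map lifts naturally to a map of spectra $\gamma:\GW(\E)\to\GW(\Der(\E),\R Q)$, whose fibre is the cofibre of $\mathrm{hyp}:K(\LL)\to\GW(\T)$.
\end{introthm}

Say that $\E$ has the \emph{exchange property} if every composite $x\weq y\mono z$ can also be written as $x\mono y'\weq z$. This holds if $\E$ is complicial, if $w$ consists of the isomorphisms, for every $w$ on a split exact category, and in the vector bundle example above. The following is Theorems \ref{thm:exchange} and \ref{thm:cone}.

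\begin{introthm}\label{B}
If $\E$ has the exchange property, then $\gamma:\GW(\E)\to\GW(\Der(\E),\R Q)$ is an equivalence. If $\E$ has a strong symmetric cone, then it has the exchange property, $\Der(\E)\simeq L_w(\E)$, and Schlichting's spectrum is naturally equivalent to $\GW(L_w(\E),\R Q)$.
\end{introthm}

Thus \cite[Th.\ 1]{MS24} holds for every form category for which its left-hand side is defined in \cite{Sch24}. On the other hand, some hypothesis is needed, whatever Poincar\'e category one takes as the target (Theorem \ref{thm:counter}).

\begin{introthm}\label{Cthm}
For every field $k$ there is a $k$-linear form category $\E$ of symmetric forms such that the Witt group $W(k)$ is a direct summand of $W(\E)$ and maps to zero in $L_0(\Der(\E),\R Q)$. No exact form functor from $\E$ to a Poincar\'e $\infty$-category which inverts the weak equivalences is injective on $\pi_0\gw$.
\end{introthm}

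Taking $k=\mathbb{R}$ shows that the comparison can fail rationally, with $2$ invertible. We do not claim that the exchange property is necessary for a given $\E$; the exact obstruction is the one in Theorem \ref{A}.

\subsection{Relation to other work}
Before \cite{MS24}, comparisons were known with $2$ invertible \cite[App.\ B]{CDH25} and for additive form categories \cite{HS21}. We use the case of \cite{MS24} in which $w$ consists of the isomorphisms, so our proofs are not independent of that paper.

For symmetric forms, $\E_0$ is Schlichting's strictification. The replacement of weak equivalences by a simplicial exact category with duality is also his \cite[\S2]{Sch10}, and adapts a device of Waldhausen \cite{Wal85}. Our version of both is modelled on the pairing construction of \cite[\S7.3]{CDH23}. Proving full faithfulness by effacing classes along deflations follows Keller \cite{Kel96}; see \cite{SW25}, \cite{HM26} for recent developments. In algebraic $K$-theory, Mochizuki \cite{Moc13} studies derived categories of exact categories with weak equivalences under additional hypotheses. The split exact case of Theorem \ref{B} is an analogue of results on noncommutative localisation due to Vogel \cite{Vog82} in $L$-theory and Neeman-Ranicki \cite{NR04} in $K$-theory.

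\subsection{A note on organisation}
In \S\ref{sec:derived} we construct $\Der(\E)$ and give a criterion for recognising derived quadratic functors. Theorems \ref{A}, \ref{B} and \ref{Cthm} are proved in \S\ref{sec:spaces}, \S\ref{sec:spectra} and \S\ref{sec:counter} respectively.

\subsection{Notation and conventions}
Exact categories are small. We write $\mono$ for inflations, $\epi$ for deflations, $i(-)$ for the groupoid core and $\hom$ for mapping spectra. Grading is homological, abelian groups are regarded as spectra, and a spectrum is \emph{coconnective} if $\pi_n=0$ for $n>0$. The functor $K$ is connective $K$-theory. We omit quadratic functors from the notation when they are clear.

\section{From weak equivalences to derived categories}\label{sec:derived}
After recalling the two formalisms, we attach a Poincar\'e category to an arbitrary form category by a universal property.

\subsection{Recollections on form categories}
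By a \emph{form category} we always mean an exact form category with weak equivalences and strong duality $(\E,Q,\D,\eta,w)$, as in \cite[\S2.1]{MS24}. The class $w$ contains the isomorphisms, satisfies 2-of-3, and is closed under retracts, pushouts along inflations and pullbacks along deflations. The duality $\D$ is exact and preserves $w$, and $\eta:1\to\D\D$ is a natural weak equivalence. The functor $Q:\E^\op\to\mathrm{Ab}$ is quadratic, with polarisation $B(x,y)=\Hom(x,\D y)$, symmetry $\sigma\beta=\D\beta\circ\eta$, and maps
\[
B(x,x)\xrightarrow{\tau}Q(x)\xrightarrow{\rho}B(x,x),\qquad\rho\tau=1+\sigma.
\]
It is left exact: for a conflation $x\mono y\epi z$, the group $Q(z)$ is the kernel of $Q(y)\to Q(x)\oplus B(y,x)$. We write $(f,g)^*\beta=\D g\circ\beta\circ f$, and note that $\beta\in w$ if and only if $\sigma\beta\in w$. A \emph{form functor} is an exact functor $F$ preserving weak equivalences, with a transformation $Q\to Q'F$ for which the induced map $F\D\to\D'F$ is a weak equivalence.

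\begin{lemma}\label{lem:five}
If two components of a map of conflations $(a,b,c)$ lie in $w$, so does the third.
\end{lemma}
\begin{proof}
By \cite[Prop.\ 3.1]{Buh10} we have $b=b''b'$, where $b':y\to y''$ is the pushout of $a:x\to x'$ along an inflation $i:x\mono y$, and $b''$ is the pullback of $c$ along a deflation. It suffices to show that $a\in w$ if and only if $b'\in w$, since the statement for $c$ and $b''$ is dual. One direction is an axiom. For the other, the pullback of $b'$ along the deflation $y\oplus x'\epi y''$ is $1\oplus a:y\oplus x\to y\oplus x'$, the projection to $y$ being $(1,i)$. The map $a$ is a retract of $1\oplus a$.
\end{proof}

\subsection{Poincar\'e $\infty$-categories}
We use the following results. The first is \cite[\S1.1]{CDH23}. For the rest see \cite[\S\S1.4, 7.2]{CDH23} and \cite[\S\S1.1, 3.2, 3.5, 4.1--4.4]{CDH25}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} A quadratic functor $\Phi$ takes a fibre sequence $X\to Y\to Z$ to a fibre sequence
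\[
\Phi(Z)\to\Phi(Y)\to\Phi(X)\times_{B_\Phi(X,X)}B_\Phi(Y,X).
\]
\item\label{P2} Left Kan extension along an exact functor preserves quadratic functors and commutes with polarisation. If $\C'$ is a thick subcategory of a Poincar\'e category $\C$, closed under the duality, then $\GW(\C')\to\GW(\C)\to\GW(\C/\C')$ is a fibre sequence. Here $\C'$ has the restricted and $\C/\C'$ the Kan extended quadratic functor.
\item\label{P3} There are natural fibre sequences $K_{hC_2}\to\GW\to L$ and $\GW^{[-1]}\xrightarrow{\mathrm{fgt}}K\xrightarrow{\mathrm{hyp}}\GW$. The functor $\Hyp$ is left adjoint to the forgetful functor from Poincar\'e to stable categories, $\GW\circ\Hyp\simeq K$, and $L\circ\Hyp\simeq0$.
\item\label{P4} Let $\QQ_\bullet$ be the hermitian $Q$-construction. The forgetful map $|\Pn\QQ_\bullet\C|\to|i\QQ_\bullet\C|$ is naturally $\Omega^{\infty-1}(\mathrm{fgt})$. Also $\Sigma L^{[-1]}\simeq L$, and the two faces $\QQ_1\C\to\C$ induce homotopic maps on $L$.
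\item\label{P5} A stable subcategory $\LL\subset\C$ is a \emph{Lagrangian} if its inclusion has a right adjoint, the quadratic functor vanishes on it, and $\LL=\{Z:\hom(\LL,\D Z)=0\}$. In this case $\Hyp(\LL)\to\C$ induces $K(\LL)\simeq\GW(\C)$.
\end{enumerate}

\subsection{The derived Poincar\'e category}
Exact functors from $\db(\E)$ to a stable category $\C$ correspond to additive functors $\E\to\C$ taking conflations to fibre sequences \cite[Cor.\ 7.4.12]{BCKW19}. Exact functors from the quotient $\Der(\E)$ correspond to those which also invert $w$.

Any quadratic functor $Q:\E^\op\to\mathrm{Ab}$ extends uniquely to a quadratic functor $\Qoppa^\oplus:\kb(\E)^\op\to\mathrm{Sp}$ on complexes up to homotopy \cite[Th.\ 2.19]{BGMN22}. Write $\Qoppa$ and $\R Q$ for the left Kan extensions of $\Qoppa^\oplus$ to $\db(\E)$ and $\Der(\E)$. For $\Psi$ quadratic on $\Der(\E)$ we then have
\begin{equation}\label{eq:univ}
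\mathrm{Nat}(\R Q,\Psi)\simeq\mathrm{Nat}(Q,\Psi|_\E),
\end{equation}
and likewise for $\Qoppa$. For a form category, \ref{P2} shows that $\Qoppa$ and $\R Q$ have polarisation $\hom(X,\D Y)$. As $\eta$ becomes invertible in $\Der(\E)$, the pair $(\Der(\E),\R Q)$ is Poincar\'e.

By a \emph{form functor} from $\E$ to a Poincar\'e category $(\C,\Psi)$ we mean an exact functor $f$ inverting $w$, with a transformation $Q\to\Psi f$ inducing an equivalence $f\D\simeq\D f$. By \eqref{eq:univ}, $\E\to\Der(\E)$ is the initial such functor. In particular $\Der$ is functorial.

\begin{proposition}\label{prop:Lw}
Suppose that every object of a form category $\E$ admits an inflation into an acyclic object. Then $L_w(\E)\simeq\Der(\E)$. If $\E$ is complicial, $\R Q$ is the quadratic functor of \cite{MS24}.
\end{proposition}
\begin{proof}
If $x\mono c$ with $c$ acyclic, any map $x\to y$ factors as $x\mono c\oplus y\weq y$. Dualising $\D y\mono c'$ and pulling back along $\eta_y$ gives a deflation from an acyclic object onto $y$, so the dual factorisations exist too. Hence $\E$ is a category of cofibrant objects and of fibrant objects in the sense of \cite[\S7.5]{Cis19}. As in \cite[App.\ A.1]{MS24}, the category $L_w(\E)$ therefore has finite limits and colimits, and both its fibre and its cofibre sequences are, up to equivalence, the images of conflations. So it is stable and has the universal property of $\Der(\E)$. The functor of \cite[\S2.5]{MS24} is obtained from $Q$ by left Kan extensions and $2$-excisive approximation, so it satisfies \eqref{eq:univ}.
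\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $l:\E\to\E'$ be left adjoint to $r$, where both are exact and preserve weak equivalences. For a quadratic functor $Q'$ on $\E'$, the map $\R(l^*Q')\to l^*\R Q'$ is an equivalence.
\end{lemma}
\begin{proof}
The adjunction passes to $\Der$, and on presheaves $l^*$ is left adjoint to $r^*$. By \eqref{eq:univ}, both sides corepresent $\Psi\mapsto\mathrm{Nat}(Q',r^*\Psi|_{\E'})$.
\end{proof}

\subsection{Recognising derived functors}
A presheaf of abelian groups on an exact category $\F$ is \emph{effaceable} if each section vanishes after restriction along some deflation. Such presheaves are closed under subobjects, quotients and extensions. Call a map of presheaves of spectra a \emph{local equivalence} if its cofibre has effaceable homotopy presheaves. Local equivalences satisfy 2-of-3 and are closed under finite limits.

\begin{lemma}\label{lem:local}
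Let $Q:\F^\op\to\mathrm{Ab}$ be quadratic, with derived functor $\Qoppa$ on $\db(\F)$.
\begin{enumerate}[label=(\roman*)]
\item $\Qoppa|_\F$ is coconnective, and $Q\to\Qoppa|_\F$ is a local equivalence.
\item Let $\Psi$ be quadratic on $\db(\F)$ with $\Psi|_\F$ coconnective. Then a local equivalence $Q\to\Psi|_\F$ induces an equivalence $\Qoppa\simeq\Psi$.
\end{enumerate}
\end{lemma}
This applies in particular to $Q=\Hom(-,y)$, for which $\Qoppa=\hom(-,y)$.
\begin{proof}
(i) For $x\in\F$, the spectrum $\Qoppa(x)$ is the filtered colimit of $\Qoppa^\oplus(Y)$ over fibre sequences $Y\to x\to Z$ in $\kb(\F)$ with $Z$ strictly acyclic \cite[Th.\ I.3.3]{NS18}. The map $x\to Z$ factors through the $0$-cycles of $Z$. Pulling back their resolution $\cdots\to Z_2\to Z_1$ gives a finite resolution $\cdots\to Y'_1\to Y'_0\epi x$, and $Y'$ maps to $Y$ over $x$. So we need only consider resolutions.

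For complexes $Y,Y'$ in nonnegative degrees, $B_{\Qoppa^\oplus}(Y,Y')$ is coconnective by bilinearity. So is $\Qoppa^\oplus(Y)$, by induction on the length of $Y$: apply \ref{P1} to $\Sigma^{-1}Y_{\ge1}\to Y_0\to Y$, where $Y_{\ge1}$ is the brutal truncation. Thus $\Qoppa(x)$ is coconnective. A class in $\pi_n\Qoppa(x)$ is represented on some resolution $Y$, and its restriction along $Y_0\epi x$ then comes from $\Qoppa^\oplus(Y_0)=Q(Y_0)$. Likewise an element of $Q(x)$ which vanishes in $\pi_0\Qoppa(x)$ vanishes in some $Q(Y_0)$.

(ii) The restriction to $\F$ of $\Phi=\fib(\Qoppa\to\Psi)$ is coconnective, with effaceable homotopy presheaves. Suppose that it has no homotopy above degree $n$. The same is then true of $B_\Phi$, a retract of $\Phi(-\oplus-)$. By \ref{P1}, deflations induce injections on $\pi_n\Phi$, so $\pi_n\Phi|_\F=0$. By descending induction $\Phi$ and $B_\Phi$ vanish on $\F$. As $\F$ generates $\db(\F)$, we get $B_\Phi=0$. Then $\Phi$ is exact, and so it is zero too.
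\end{proof}

\section{Grothendieck-Witt spaces}\label{sec:spaces}
Fix a form category $\E$. We resolve $\E$ by form categories whose weak equivalences are isomorphisms, apply the known comparison in each degree, and compute the realisation.

\subsection{The comparison map}
Let $w\Quad(\E)$ be the category of pairs $(x,\xi\in Q(x))$ with $\rho\xi\in w$, and weak equivalences preserving the forms. With $S^e_k=S_{2k+1}$ the subdivided $S_\bullet$-construction, $\gw(\E)$ is the fibre of the top row of
\begin{equation}\label{eq:comp}
\begin{tikzcd}
{|w\Quad(S^e_\bullet\E)|}\ar[r]\ar[d]&{|wS^e_\bullet\E|}\ar[d]\\
{|\Pn\QQ_\bullet\Der(\E)|}\ar[r]&{|i\QQ_\bullet\Der(\E)|}.
\end{tikzcd}
\end{equation}
The vertical maps restrict a diagram, with its compatible family of forms, to the twisted arrow category $\mathrm{TwAr}[k]\subset\Ar[2k+1]$ and then apply $\E\to\Der(\E)$. This is the construction of \cite[\S3]{MS24}; it uses no complicial structure and is natural in $\E$. The map on fibres is $\gamma$. On components, the left vertical map is a homomorphism $W(\E)\to L_0(\Der(\E))$ from the Witt group of $\E$.

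\begin{theorem}[Marlowe-Schlichting]\label{thm:MS}
If $w$ is the class of isomorphisms, both vertical maps in \eqref{eq:comp} are equivalences.
\end{theorem}
Indeed, the right one is an equivalence of connected spaces by the Gillet-Waldhausen theorem \cite[Th.\ 1.7]{SW25}, and the map on fibres is an equivalence by \cite[Cor.\ 3.4.2]{MS24}.

\subsection{A simplicial resolution}
\begin{construction}
Let $\E_n$ be the category of triples $A=(X,Y,\beta)$, where $X,Y:[n]\to w\E$ are chains of weak equivalences and $\beta\in B(X_n,Y_n)$ lies in $w$. A map $A\to A'$ is a pair of transformations
\[
f:X\to X',\quad g:Y'\to Y\qquad\text{with}\quad(1,g_n)^*\beta=(f_n,1)^*\beta'.
\]
Without the conditions involving $w$, the triples form an exact category with componentwise conflations. By Lemma \ref{lem:five}, if two terms of such a conflation lie in $\E_n$, so does the third. In particular $\E_n$ is exact. It has the strict duality $\D A=(Y,X,\sigma\beta)$, and we set
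\begin{gather*}
Q_n(A)=\{(\xi,\varphi)\in Q(X_n)\times\Hom(X,Y):\rho\xi=(1,\varphi_n)^*\beta\},\\
\rho(\xi,\varphi)=(\varphi,\varphi),\qquad\tau(f,g)=\big(\tau((1,g_n)^*\beta),\,f+g\big).
\end{gather*}
This is a quadratic functor with polarisation $\Hom(A,\D A')$. To see that it is left exact, let $A'\mono A\epi A''$ be a conflation, and suppose that $(\xi,\varphi)$ vanishes in $Q_n(A')\oplus\Hom(A,\D A')$. Then $\varphi$ comes from a unique map $X''\to Y''$, and $\xi$ descends uniquely to $X''_n$ by left exactness of $Q$. The relation between them can be checked after restriction to $X_n$.

We write $\E_n$ for this form category with the isomorphisms as weak equivalences, and $(\E_n,w)$ for the one with componentwise weak equivalences. Restricting chains, pairings and forms along maps $[m]\to[n]$ makes both into simplicial form categories, functorially in $\E$. Let $v_i:\E_n\to\E_0$ be the vertex maps, let $\delta:\E_0\to\E_n$ be the degeneracy, and put $\C_n=\db(\E_n)$.
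\end{construction}

Write $\ul x$ for a constant chain. Define
\[
\epsilon:\E_n\to\E,\quad A\mapsto X_n,\qquad s:\E\to\E_n,\quad x\mapsto(\ul x,\ul{\D x},\eta_x).
\]
With $(\xi,\varphi)\mapsto\xi$ on forms, $\epsilon$ is a form functor $(\E_n,w)\to\E$, natural in $\E$. Its duality compatibility is $\sigma\beta$.

\begin{lemma}\label{lem:eps}
The form functor $\epsilon:(\E_n,w)\to\E$ induces equivalences on $|w\Quad S_m(-)|$, on $|wS_m(-)|$ and on $\Der(-)$.
\end{lemma}
\begin{proof}
Put $hA=(X,\ul{\D X_n},\eta)$. For a form $(\xi,\varphi)$ on $hA$ or on $s\epsilon A$, the component $\xi$ is arbitrary and determines $\varphi$. This makes $s$ and $h$ form functors, with $\epsilon s=1$. The canonical maps $Y\to\ul{Y_n}\to\ul{\D X_n}$ and $X\to\ul{X_n}$ give natural weak equivalences
\[
A\leftarrow hA\to s\epsilon A,
\]
which respect forms because they do not change $\xi$. These induce homotopies on the two classifying spaces and, by \eqref{eq:univ}, equivalences of Poincar\'e functors on $\Der$.
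\end{proof}

Since $\epsilon\delta=\epsilon$, these three functors take $(\E_\bullet,w)$ to constant simplicial objects. The map $\E_\bullet\to(\E_\bullet,w)$ thus gives natural augmentations. In particular we obtain $\C_\bullet\to\Der(\E)$.

\begin{proposition}\label{prop:resolution}
The augmentations $|i\Quad S_m(\E_\bullet)|\to|w\Quad S_m(\E)|$ and $|iS_m(\E_\bullet)|\to|wS_m(\E)|$ are equivalences.
\end{proposition}
\begin{proof}
Reindexing the $Y$-component by the duality of $\Ar[m]$ identifies $S_m(\E_n)$ with $(S_m\E)_n$. This respects forms: on either side, a form is a map of diagrams $\varphi:X\to Y$ together with a form on $X_n\in S_m\E$ whose underlying symmetric form is $(1,\varphi_n)^*\beta$. So we may assume $m=1$.

For any category $\mathcal W$, the map $|i\Fun([\bullet],\mathcal W)|\to|\Fun([\bullet],\mathcal W)|$ is an equivalence. Indeed, in nerve degree $p$ it is the inclusion of the chains of isomorphisms into $\Fun([p],\mathcal W)$, and both categories are homotopy equivalent to $\mathcal W$ by evaluation.

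Take $\mathcal W=w\Quad(\E)$. Remembering only $X$ and the restrictions of $\xi$ gives a simplicial functor $w\Quad(\E_\bullet,w)\to\Fun([\bullet],\mathcal W)$. It is a homotopy equivalence in each degree by Lemma \ref{lem:eps}. It restricts to an equivalence of groupoids $i\Quad(\E_n)\to i\Fun([n],\mathcal W)$, since an invertible $\varphi$ identifies $(Y,\beta)$ with $(X,\rho\xi)$. This proves the first claim.

For the second, the same argument with $\mathcal W=w\E$ reduces us to showing that $|i\E_\bullet|\to|i\Fun([\bullet],w\E)|$ is an equivalence. Let $\mathcal B$ have the objects of $\E_0$, and as maps the pairs of weak equivalences $f:x\to x'$, $g:y\to y'$ with $\beta=(f,g)^*\beta'$. Then $i\E_n\cong i\Fun([n],\mathcal B)$. The functor $\mathcal B\to w\E$, $(x,y,\beta)\mapsto x$, is a Grothendieck fibration whose fibres have the terminal objects $(x,\D x,\eta)$. It is a homotopy equivalence by Quillen's Theorem A.
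\end{proof}

\subsection{$K$- and $L$-theory of the resolution}
Call a commutative square in $\E_n$ \emph{elementary} if in each component two parallel arrows are identities. Its total complex is then a conflation, so the square is bicartesian in $\C_n$. For a functor $F$ between the categories $\E_n$, put $F^\dagger=\D F\D$. With $eA=(X,\ul{Y_n},\beta)$ we have $e^\dagger A=(\ul{X_n},Y,\beta)$ and a natural elementary square
\begin{equation}\label{eq:square}
\begin{tikzcd}
eA\ar[r]\ar[d]&A\ar[d]\\
\delta v_nA\ar[r]&e^\dagger A.
\end{tikzcd}
\end{equation}

\begin{lemma}\label{lem:L}
The simplicial spectrum $L(\C_\bullet)$ is constant.
\end{lemma}
\begin{proof}
A form on $A$ and its image on $\delta v_nA$ have the same restriction to $eA$. By \eqref{eq:univ}, the span $A\leftarrow eA\to\delta v_nA$ defines a hermitian functor $\C_n\to\QQ_1\C_n$, whose faces are the Poincar\'e functors $1$ and $\delta v_n$. The dual of a span $Z_0\leftarrow Z\to Z_1$ has apex $\D Z_0\times_{\D Z}\D Z_1$. So our functor preserves the duality, because \eqref{eq:square} is cartesian at $\D A$. By \ref{P4}, $\delta v_n$ induces the identity on $L(\C_n)$. Since $v_n\delta=1$, the map $L(\delta)$ is an equivalence.
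\end{proof}

Let $\LL$ be the kernel of $\epsilon:\C_0\to\db(\E)$. For $n=0$ the functor $s$ is a fully faithful left adjoint of $\epsilon$. By additivity, $K_*(\LL)$ is therefore the kernel of $\epsilon$ on $K_*(\C_0)$. Define an exact functor
\[
j:\E_0\to\E_1,\qquad(x,y,\beta)\mapsto\big(\ul x,\ (y\xrightarrow{\sigma\beta}\D x),\ \eta_x\big).
\]
Then $v_0j=1$ and $v_1j=s\epsilon$. The Poincar\'e functor $J:\Hyp(\LL)\to\C_1$ adjoint to $j|_\LL$ thus has $v_1J=0$, and $v_0J$ is adjoint to the inclusion of $\LL$.

\begin{lemma}\label{lem:K}
The functor $J$ identifies $K(\Hyp\LL)$ with the fibre of $v_1:K(\C_1)\to K(\C_0)$. For $n\ge2$, the groups $K_*(\C_n)$ are generated by degenerate elements.
\end{lemma}
\begin{proof}
We denote a functor and its effect on $K$-groups by the same letter. Additivity and \eqref{eq:square} give
\begin{equation}\label{eq:id}
1=e+e^\dagger-\delta v_n.
\end{equation}

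Let $n=1$, and let $p:\E_1\to\E_0$ send $A$ to $(X_1,Y_0)$ with the restricted pairing. The objects $jv_1A$, $jpA$, $\delta v_1A$ and $e^\dagger A$ all have $X$-component $\ul{X_1}$. Their $Y$-components are
\[
(Y_1\to\D X_1),\qquad(Y_0\to\D X_1),\qquad(Y_1=Y_1),\qquad(Y_0\to Y_1).
\]
They form a natural elementary square, so $e^\dagger-\delta v_1=j(p-v_1)$. With the dual identity and \eqref{eq:id}, this gives
\[
1-\delta v_1=j(p-v_1)+j^\dagger(p^\dagger-v_1).
\]
As $\epsilon p=\epsilon v_1$, the map $p-v_1$ takes values in $K_*(\LL)$. Dually $p^\dagger-v_1$ takes values in $K_*(\D\LL)$. Hence
\[
J=(j,j^\dagger):K_*(\LL)\oplus K_*(\D\LL)\to\ker v_1
\]
is surjective. It is injective because $pj=1$ while $p^\dagger j=s\epsilon$ vanishes on $\LL$, and dually for $j^\dagger$. Since $v_1$ has a section, the first claim follows.

Let $n\ge2$. For $\theta:[n]\to[n]$ put $e_\theta A=(X\theta,\ul{Y_n})$, with the restricted pairing. If $\theta$ is not injective, $e_\theta$ factors through a degeneracy. The maps $\min(-,1)$, $\mathrm{id}$, $\mathrm{const}_1$ and $\max(-,1)$ give an elementary square, so
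\[
e=e_{\min(-,1)}+e_{\max(-,1)}-e_{\mathrm{const}_1}.
\]
None of the three maps on the right is injective. So the image of $e$, and dually that of $e^\dagger$, consists of sums of degenerate elements. Now apply \eqref{eq:id}.
\end{proof}

\subsection{Delooping $\gw$ of an arbitrary form category}
\begin{definition}
Put $\GW(\E)=|\GW(\C_\bullet)|$, and let $\gamma:\GW(\E)\to\GW(\Der(\E))$ be induced by the augmentation. Both are functorial in $\E$.
\end{definition}

\begin{theorem}\label{thm:general}
There is a natural equivalence $\Omega^\infty\GW(\E)\simeq\gw(\E)$, under which $\Omega^\infty\gamma$ is the comparison map. There is a fibre sequence
\[
K(\LL)\xrightarrow{\mathrm{hyp}}\GW(\C_0)\to\GW(\E).
\]
Moreover $\epsilon$ induces an isomorphism $W(\E_0)\cong W(\E)$.
\end{theorem}
\begin{proof}
Apply \eqref{eq:comp} to $\E_\bullet\to(\E_\bullet,w)$. By Proposition \ref{prop:resolution}, Theorem \ref{thm:MS} and \ref{P4}, the top row of \eqref{eq:comp} for $\E$ is the realisation of
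\begin{equation}\label{eq:real}
\Omega^\infty\Sigma\GW^{[-1]}(\C_\bullet)\to\Omega^\infty\Sigma K(\C_\bullet),
\end{equation}
and its map to the bottom row is induced by the augmentation.

On connective spectra, $\Omega^\infty$ commutes with realisation. It therefore does so for any simplicial spectrum $M_\bullet$ with $\tau_{<0}M_\bullet$ constant, since then $|\tau_{\ge0}M_\bullet|\simeq\tau_{\ge0}|M_\bullet|$. By \ref{P3} and \ref{P4} we have $\tau_{\le0}\Sigma\GW^{[-1]}\simeq\tau_{\le0}L$, which is constant on $\C_\bullet$ by Lemma \ref{lem:L}. So we may move $\Omega^\infty$ outside the realisation of \eqref{eq:real}. By \ref{P3}, the fibre is then $\Omega^\infty|\GW(\C_\bullet)|$. Taking components of the source of \eqref{eq:real} gives the claim on Witt groups.

For any reduced functor $F$ from Poincar\'e categories to spectra, $J$ induces a map
\[
\theta_F:\cofib\big(F(\Hyp\LL)\to F(\C_0)\big)\to|F(\C_\bullet)|.
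\]
It is natural in $F$, and both sides commute with colimits in $F$. The map $\theta_L$ is an equivalence by Lemma \ref{lem:L}. By Lemma \ref{lem:K}, the source of $\theta_K$ is the $1$-skeleton of $|K(\C_\bullet)|$, and the higher quotients of the skeletal filtration vanish. So $\theta_K$ is an equivalence, and hence so is $\theta_{K_{hC_2}}$. By \ref{P3}, $\theta_{\GW}$ is an equivalence.
\end{proof}

Let $\T\supset\LL$ be the kernel of $\C_0\to\Der(\E)$. By Lemma \ref{lem:eps}, it is the thick subcategory generated by the cones of the weak equivalences of $(\E_0,w)$, and $\C_0/\T\simeq\Der(\E)$ as Poincar\'e categories.

\begin{corollary}\label{cor:error}
The fibre of $\gamma:\GW(\E)\to\GW(\Der(\E))$ is the cofibre of $\mathrm{hyp}:K(\LL)\to\GW(\T)$.
\end{corollary}
\begin{proof}
The composite $\Hyp(\LL)\to\Der(\E)$ is identified with the zero functor in an essentially unique way. So by \ref{P2}, $\gamma\theta_{\GW}$ is the canonical map
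\[
\cofib\big(K(\LL)\to\GW(\C_0)\big)\to\cofib\big(\GW(\T)\to\GW(\C_0)\big).\qedhere
\]
\end{proof}

We also obtain a change of weak equivalences sequence which needs no cones.

\begin{corollary}
Suppose that $\eta$ is an isomorphism. Then $s$ embeds $(\db(\E),\Qoppa)$ in $\C_0$ as a thick Poincar\'e subcategory, and there is a fibre sequence
\[
\GW^{[-1]}\big(\C_0/\db(\E)\big)\to\GW(\db(\E))\to\GW(\E).
\]
\end{corollary}
\begin{proof}
The functor $s$ now preserves the duality up to isomorphism. It is fully faithful with right adjoint $\epsilon$, and $s^*Q_0=Q$, so the first claim follows from Lemma \ref{lem:adjoint}. The functor from $\LL$ to $\mathcal A=\C_0/\db(\E)$ is an equivalence. By Theorem \ref{thm:general} and \ref{P2}, the cofibre of $\GW(\db(\E))\to\GW(\E)$ is that of $\mathrm{hyp}:K(\mathcal A)\to\GW(\mathcal A)$. This is $\Sigma\GW^{[-1]}(\mathcal A)$ by \ref{P3}.
\end{proof}

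\section{Comparing Grothendieck-Witt spectra}\label{sec:spectra}
By Corollary \ref{cor:error} and \ref{P5}, $\gamma$ is an equivalence as soon as $\LL$ is a Lagrangian in $\T$. We deduce this from the exchange property, and then turn to Schlichting's spectrum.

\subsection{The exchange property}
\begin{example}\label{ex:exchange}
In each of the following cases, every composite $x\weq y\mono z$ can be written as $x\mono y'\weq z$.
\begin{enumerate}[label=(\roman*)]
\item Every object $x$ admits an inflation into an acyclic object $c$. Take $y'=c\oplus z$. This covers form categories with a strong symmetric cone \cite[Def.\ 9.1]{Sch24}, and in particular complicial ones.
\item The weak equivalences are the isomorphisms. Take $y'=z$.
\item The category $\E$ is split exact and $w$ is arbitrary. If $z=y\oplus c$, take $y'=x\oplus c$.
\item The category $\E$ consists of the vector bundles on a quasi-compact quasi-separated scheme, and $w$ of the maps invertible where a section $t$ of a line bundle $\ell$ does not vanish. For $f:x\weq y$ there are $n\ge0$ and $g:y\otimes\ell^{-n}\to x$ with $fg=t^n$. Take for $x\mono y'$ the pushout of $y\otimes\ell^{-n}\mono z\otimes\ell^{-n}$ along $g$.
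\end{enumerate}
\end{example}

\subsection{Categories of pairings}
Let $\Pair$ be the Poincar\'e category of pairings of the hermitian category $(\db(\E),\Qoppa)$ \cite[\S7.3]{CDH23}. Its objects are triples $(X,Y,\beta:X\to\D Y)$ in $\db(\E)$, with maps covariant in $X$ and contravariant in $Y$. The duality swaps $X$ and $Y$, and the quadratic functor is
\[
\Qoppa_{\mathrm{pair}}(X,Y,\beta)=\Qoppa(X)\times_{\hom(X,\D X)}\hom(X,Y).
\]
The inclusion $\E_0\subset\Pair$ and the evident maps
\begin{equation}\label{eq:pair}
Q_0(x,y,\beta)\to Q(x)\times_{B(x,x)}\Hom(x,y)\to\Qoppa_{\mathrm{pair}}(x,y,\beta)
\end{equation}
induce a Poincar\'e functor $\C_0\to\Pair$. The middle term of \eqref{eq:pair} is a pullback of spectra.

\begin{proposition}\label{prop:pair}
If $\E$ has the exchange property, then $\C_0\to\Pair$ is fully faithful, and the quadratic functor of $\C_0$ is the restriction of $\Qoppa_{\mathrm{pair}}$.
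\end{proposition}
\begin{proof}
The first claim follows from the second by taking polarisations. The functor $\Qoppa_{\mathrm{pair}}$ is coconnective on $\E_0$. By Lemma \ref{lem:local}(ii), it suffices to show that both maps in \eqref{eq:pair} are local equivalences on $\E_0$. Let $A=(x,y,\beta)$.

The first map is a connective cover. Its cofibre is concentrated in degree $-1$, where it is the cokernel of $Q(x)\oplus\Hom(x,y)\to B(x,x)$. Given $\alpha\in B(x,x)$, let $A'=(x\oplus y,\,y\oplus x,\,\beta')$, where $\beta'$ has the blocks
\[
\beta\text{ on }(x,y),\qquad\sigma\beta\text{ on }(y,x),\qquad\alpha\text{ on }(x,x),\qquad0\text{ on }(y,y).
\]
There is a conflation $\D A\mono A'\epi A$, so $A'\in\E_0$. Let $\varphi:x\oplus y\to y\oplus x$ be the swap, and let $\tilde\beta\in B(x\oplus y,x\oplus y)$ extend $\beta$ by zero. The restriction of $\alpha$ to $x\oplus y$ is $(1,\varphi)^*\beta'-\rho\tau\tilde\beta$. Thus the class of $\alpha$ vanishes on $A'$.

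The second map is a pullback of the three maps
\[
Q(x)\to\Qoppa(x),\qquad\Hom(x,\D x)\to\hom(x,\D x),\qquad\Hom(x,y)\to\hom(x,y).
\]
By Lemma \ref{lem:local}(i), a homotopy class in the cofibre of any of them is killed by restricting the first variable along some deflation $q:x'\epi x$. It remains to lift $q$ to a deflation onto $A$. By the exchange property, the composite $\D q\circ\sigma\beta:y\weq\D x\mono\D x'$ factors as an inflation $g:y\mono y'$ followed by a weak equivalence $\sigma\beta':y'\to\D x'$. Then $(q,g):(x',y',\beta')\to A$ is a map in $\E_0$. It is a deflation, because its kernel lies in $\E_0$ by Lemma \ref{lem:five}.
\end{proof}

\begin{lemma}\label{lem:thick}
If $\E$ has the exchange property, then $\C_0$ is closed under retracts in $\Pair$.
\end{lemma}
\begin{proof}
Write $(-)^\natural$ for idempotent completion. For an exact category $\F$ we have $\db(\F)^\natural\simeq\db(\F^\natural)$ \cite[\S2]{BS01}. By \cite[II.7.2]{Wei13}, every element of $K_0(\F^\natural)/K_0(\F)$ is the class of an object, and the class of $x$ is zero only if $x\oplus z\in\F$ for some $z\in\F$.

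Let $Z\in\Pair$ be a retract of an object of $\C_0$, and regard it as an object of $\C_0^\natural$. Choose $A\in\E_0^\natural$ with the same class modulo $K_0(\E_0)$. Then $A=(x,y,\beta)$ is a triple over $\E^\natural$, and $\beta$ is a retract of a weak equivalence. The two components of $Z$ lie in $\db(\E)$, so $[x]$ and $[y]$ lie in $K_0(\E)$. Choose $z,z'\in\E$ with $x\oplus z\in\E$ and $y\oplus z'\in\E$. Then $A\oplus sz\oplus\D sz'$ has its components in $\E$. It lies in $\E_0$ because $w$ is closed under retracts. So $[Z]\in K_0(\C_0)$, and $Z\in\C_0$ by Thomason's classification of dense subcategories \cite[Th.\ 2.1]{Tho97}.
\end{proof}

\begin{theorem}\label{thm:exchange}
If $\E$ has the exchange property, then $\gamma:\GW(\E)\to\GW(\Der(\E),\R Q)$ is an equivalence. In particular, so is the comparison map of Grothendieck-Witt spaces.
\end{theorem}
\begin{proof}
Each $Z=(X,Y,\beta)$ in $\Pair$ lies in a natural fibre sequence
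\[
(0,Y,0)\to Z\to(X,0,0),
\]
whose first term is the coreflection of $Z$ onto the objects with $X=0$. By Lemma \ref{lem:thick}, the objects $Z\in\C_0$ for which both outer terms lie in $\C_0$ form a thick subcategory. A weak equivalence $(f,g)$ of $(\E_0,w)$ is the composite of $(1,g)$ and $(f,1)$. The cones of these two maps have $X=0$ and $Y=0$ respectively, so this thick subcategory contains $\T$.

Hence $Z\mapsto(0,Y,0)$ is right adjoint to the inclusion $\LL\subset\T$. It follows that for $Z\in\T$ we have $\hom(\LL,\D Z)=0$ exactly when $X=0$, that is, when $Z\in\LL$. The quadratic functor vanishes on $\LL$ by Proposition \ref{prop:pair}. So $\LL$ is a Lagrangian in $\T$, and we conclude by \ref{P5} and Corollary \ref{cor:error}.
\end{proof}

\subsection{Form categories with cones}
In this subsection all form categories admit a strong symmetric cone. Write $\GW^{\mathrm S}$ for the spectrum of \cite[Def.\ 11.5]{Sch24}; its infinite loop space is $\gw$. The arrow category $\Ar\E$ is a form category with pointwise weak equivalences, and with forms
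\[
Q^{\Delta^1}(f:x\to y)=\{(\xi,a)\in Q(x)\times B(x,y):\rho\xi=(1,f)^*a\}.
\]
Let $\E^{[1]}$ be the same category with the weak equivalences detected on mapping cones, and let $\E^{[n]}$ be the $n$-fold iterate. With $I(x)=1_x$, the composite
\begin{equation}\label{eq:bott}
\E\xrightarrow{I}\Ar\E\to\E^{[1]}
\end{equation}
factors through the acyclic objects of $\E^{[1]}$. By Schlichting's Bott sequence \cite[\S11]{Sch24}, the functor $F=\GW^{\mathrm S}$ has the following property.
\begin{itemize}
\item[$(*)$] $F$ takes \eqref{eq:bott} to a fibre sequence, and $F(\Ar\E)$ is connective.
\end{itemize}

\begin{lemma}\label{lem:bott}
The functor $F=\GW\circ\Der$ also satisfies $(*)$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:Lw} and \cite[Th.\ 7.6.17]{Cis19}, we have $\Der(\Ar\E)\simeq\Ar(L_w\E)$. The functor $I$ identifies $L_w\E$ with the subcategory of invertible arrows, and $\Der(\E^{[1]})$ is the quotient by this subcategory. Now $I$ is left adjoint to the source functor, and $I^*Q^{\Delta^1}=Q$. So $I^*\R Q^{\Delta^1}\simeq\R Q$ by Lemma \ref{lem:adjoint}, and \ref{P2} gives the fibre sequence.

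The functor $y\mapsto(0\to y)$ is left adjoint to the target functor, and $Q^{\Delta^1}$ vanishes on its image. By Lemma \ref{lem:adjoint}, so does $\R Q^{\Delta^1}$. As the duality exchanges source and target, the arrows $0\to y$ form a Lagrangian. Thus $F(\Ar\E)\simeq K(L_w\E)$ is connective.
\end{proof}

\begin{theorem}\label{thm:cone}
For form categories $\E$ with a strong symmetric cone there is a natural equivalence
\[
\GW^{\mathrm S}(\E)\simeq\GW(L_w(\E),\R Q),
\]
which is the comparison map on infinite loop spaces.
\end{theorem}
\begin{proof}
Let $F$ be either of the two functors. By Example \ref{ex:exchange}(i), Proposition \ref{prop:Lw} and Theorem \ref{thm:exchange}, $\gamma$ identifies their infinite loop spaces naturally in $\E$. Segal's construction \cite{Seg74} for the orthogonal sum gives a functor $S_+\mapsto\E(S)\simeq\E^S$ from finite pointed sets to form categories, natural in $\E$. Since $\gw$ preserves finite products, $\tau_{\ge0}F(\E)$ is the spectrum of the special $\Gamma$-space $\Omega^\infty F(\E(-))$. So the two functors have naturally equivalent connective covers, which we call $F_0$.

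We show that a functor $F$ satisfying $(*)$ is determined by $F_0$. For a functor $G$ with a map $F_0\to G$, put
\[
\Theta G(\E)=\fib\big(F_0(\Ar\E)\to F_0(\E^{[1]})\to G(\E^{[1]})\big).
\]
The factorisation of \eqref{eq:bott} through the acyclic objects gives a map $F_0\to\Theta G$. So $\Theta$ is an endofunctor of the functors under $F_0$, and $(*)$ says that $\Theta F\simeq F$. Iterating the map $F_0\to\Theta F_0$ from the initial object gives
\[
F_0\to\Theta F_0\to\Theta^2F_0\to\cdots\to F.
\]
The cofibre of $\Theta^nF_0(\E)\to F(\E)$ is $\Omega^n\tau_{<0}F(\E^{[n]})$, which has no homotopy in degrees $\ge-n$. Hence $F\simeq\colim_n\Theta^nF_0$. By Lemma \ref{lem:bott} this applies to both functors.
\end{proof}

\section{Failure of the comparison in general}\label{sec:counter}
We construct a symmetric space which is cobordant in $\db(\E)$ to a five-term complex of $w$-acyclic objects, and an invariant which detects it in $W(\E)$.

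\subsection{The form category}
Fix a field $k$. Let $\mathcal V$ be the abelian category of complexes $V_3\to V_2\to V_1\to V_0$ of finite-dimensional $k$-vector spaces. It has the duality $(V^*)_n=(V_{3-n})^*$, with transposed differentials. Let $\mathcal U\subset\mathcal V$ consist of the complexes with $H_1=H_2=0$; it is closed under extensions and duals. Write $S_n$ for $k$ in degree $n$, and $P_n$ for $k\xrightarrow{1}k$ in degrees $n,n-1$. There is a self-dual exact sequence in $\mathcal V$ with all terms in $\mathcal U$,
\begin{equation}\label{eq:five}
0\to S_0\to P_1\to P_2\to P_3\to S_3\to0.
\end{equation}

\begin{construction}
Let $\E$ be the category of diagrams in $\mathcal V$
\[
\begin{tikzcd}[row sep=tiny]
x_a\ar[rd,"\iota"]&&x_c\\
&x_u\ar[ru]\ar[rd,"\pi"']&\\
x_b\ar[ru]&&x_d
\end{tikzcd}
\]
with $x_u\in\mathcal U$ and $\pi\iota=0$. Conflations are the pointwise short exact sequences. The duality dualises each entry and exchanges $a$ with $d$, and $b$ with $c$. Let $Q$ be the functor of symmetric forms. Consider the exact functors to complexes over $\mathcal V$
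\[
\Phi_1(x)=(x_a\to x_u\to x_d),\qquad\Phi_2(x)=(x_a\to x_c),\qquad\Phi_3(x)=(x_b\to x_d).
\]
Let $w$ consist of the maps which all three send to quasi-isomorphisms. The axioms for $w$ follow from the long exact homology sequence. The duality commutes with $\Phi_1$ and exchanges $\Phi_2$ and $\Phi_3$, so it preserves $w$. Thus $\E$ is a form category.
\end{construction}

For $V\in\mathcal U$, write $V^u$ for the diagram with $V$ at $u$ and zero elsewhere. The evident symmetric form on $P_2$ makes $V\mapsto(V\otimes P_2)^u$ a form functor from finite-dimensional vector spaces to $\E$. Let $\kappa:W(k)\to W(\E)$ be the induced map.

\subsection{The Witt group}
\begin{lemma}\label{lem:split}
The map $\kappa$ is split injective.
\end{lemma}
\begin{proof}
As $\eta$ is invertible, $\E_0$ is equivalent to the category of weak equivalences $f:x\to y$, with duality $f\mapsto\D f$. For such an $f$, the cone of $\Phi_1(f)$ is an exact sequence
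\begin{equation}\label{eq:M}
0\to x_a\to x_u\oplus y_a\xrightarrow{\ \mu_f\ }x_d\oplus y_u\to y_d\to0,\qquad
\mu_f=\begin{pmatrix}\pi&0\\ f_u&\iota\end{pmatrix}.
\end{equation}
Let $M(f)\in\mathcal V$ be the image of $\mu_f$. The functor $M$ is exact, being the cokernel of a pointwise injective map of exact functors. It preserves dualities, since $\mu_{\D f}$ is the transpose of $\mu_f$ after reordering the summands.

We claim that $M(f)\in\mathcal U$. For a vertex $v$, let $C_v$ be the mapping cone of $f_v$ as a map of complexes of vector spaces. Since $H_2(y_u)=H_1(x_u)=0$, we have $H_2(C_u)=0$. The conditions on $\Phi_2(f)$ and $\Phi_3(f)$ imply that the composites
\[
C_a\to C_u\to C_c\qquad\text{and}\qquad C_b\to C_u\to C_d
\]
are quasi-isomorphisms. Hence $H_2(C_a)=H_2(C_d)=0$. By \eqref{eq:M}, the cones of $x_u\to M(f)$ and $M(f)\to y_u$ are quasi-isomorphic to $C_a$ and $C_d$. The claim follows from the exact sequences
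\[
H_2(x_u)\to H_2(M(f))\to H_2(C_a),\qquad H_2(C_d)\to H_1(M(f))\to H_1(y_u).
\]

For $V\in\mathcal U$, let $N(V)$ be the image of $V_2\to V_1$. The functor $N$ preserves dualities. It is exact on $\mathcal U$, because there $N(V)$ is both the kernel of $V_1\to V_0$ and the cokernel of $V_3\to V_2$. So $NM$ is a form functor from $\E_0$ to vector spaces. By Theorem \ref{thm:general} it induces a map $W(\E)\cong W(\E_0)\to W(k)$. The inverse of $W(\E_0)\cong W(\E)$ sends $\kappa[V]$ to the class of $s((V\otimes P_2)^u)$, and $NM$ takes this symmetric space to $V$.
\end{proof}

\begin{lemma}\label{lem:zero}
The composite of $\kappa$ with $W(\E)\to L_0(\Der(\E))$ is zero.
\end{lemma}
\begin{proof}
Let $V$ be a symmetric space over $k$, and let $X$ be the tensor product of $V$ with \eqref{eq:five}, placed in degrees $2,\dots,-2$. We must show that the Poincar\'e object $X_0^u$ is null-cobordant in $\Der(\E)$.

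In $\db(\E)$, consider the map $T\to X_0^u$ from $T=\cofib(X_2^u\to X_1^u)$. The form on $X_0^u$ restricts to zero on $X_1^u$, since there are no nonzero maps $P_1\to P_1^*=P_3$. The map $\pi_0\Qoppa(T)\to\pi_0\Qoppa(X_1^u)$ is injective by \ref{P1} and Lemma \ref{lem:local}(i), so the form vanishes on $T$. Algebraic surgery \cite[\S2.4]{CDH25} gives a cobordism from $X_0^u$ to a Poincar\'e object whose underlying object is the totalisation of $T\to X_0^u\to\D T$. The nullhomotopy of this composite is unique, as $\hom(T,\D T)$ is coconnective. So that object is the complex $X^u$.

For $U\in\mathcal U$, let $\widetilde U$ be the diagram with $U$ at $a$, $u$ and $c$, identity maps between these, and zero at $b$ and $d$. It is $w$-acyclic. It has a natural filtration whose quotients are $U$ placed at $c$, at $u$ and at $a$. Placing an object at $a$ or at $c$ defines an exact functor on all of $\mathcal V$, and $X$ is exact in $\mathcal V$. Hence $X^u\simeq\widetilde X$ in $\db(\E)$. But $\widetilde X$ is a bounded complex of $w$-acyclic objects, so it vanishes in $\Der(\E)$.
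\end{proof}

\begin{theorem}\label{thm:counter}
The kernel of $W(\E)\to L_0(\Der(\E))$ contains $W(k)$, which is a direct summand of $W(\E)$. No form functor from $\E$ to a Poincar\'e category is injective on $\pi_0\gw$. For $k=\mathbb R$, the kernel contains an element of infinite order.
\end{theorem}
\begin{proof}
The first claim is Lemmas \ref{lem:split} and \ref{lem:zero}. The rows of \eqref{eq:comp} give a map of exact sequences
\[
\begin{tikzcd}
K_0(\E,w)\ar[r]\ar[d]&\pi_0\gw(\E)\ar[r]\ar[d,"\gamma"]&W(\E)\ar[r]\ar[d]&0\\
K_0(\Der(\E))\ar[r]&\pi_0\gw(\Der(\E))\ar[r]&L_0(\Der(\E))\ar[r]&0.
\end{tikzcd}
\]
The left vertical map is surjective, since $\E$ generates $\Der(\E)$ as a stable category. So the kernel of the middle map surjects onto the kernel of the right one. The latter contains $W(k)\ne0$, and $W(\mathbb R)=\mathbb Z$. Finally, every form functor from $\E$ to a Poincar\'e category factors through $\Der(\E)$.
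\end{proof}

\end{document}
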